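# A short proof of the Han–Shen–Wang theorem on blow-up sets of Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Shen and Wang described where the Ricci curvature of singular Yamabe metrics blows up as their domains exhaust the complement of a compact set. We give a short proof of their theorem, for a larger class of sets. At a point of the limit set without blow-up, a one-variable maximum principle forces the rescaled limit to be singular. A linear ODE then determines the singularity.

## 1. The theorem

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$, with Yamabe invariant $\lambda$, and put $k=(n-2)/2$. Let $\Gamma\subset M$ be nonempty and compact. Let $\Omega_1\subset\Omega_2\subset\cdots$ be smooth domains with union $M\setminus\Gamma$, and let $g_i$ be the complete conformal metric on $\Omega_i$ with scalar curvature $-n(n-1)$.

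The *blow-up set* $\mathcal B$ is the closed set of limits of sequences $x_j\in M\setminus\Gamma$ such that
$$\sup_i|\mathrm{Ric}_{g_i}|_{g_i}(x_j)\to\infty .$$
The supremum is over those $i$ with $x_j\in\Omega_i$.

Call a compact set *small* if it is a countable union of compact sets of finite Hausdorff measure $\mathcal H^k$.

**Theorem.** *Let $\Gamma=E\sqcup N$, where $E$ is small and $N$ is a finite disjoint union of closed smooth submanifolds of dimensions greater than $k$.*

1. *If $N\ne\emptyset$ or $\lambda<0$, then $E\subset\mathcal B\subset\Gamma$.*
2. *If $N=\emptyset$ and $\lambda=0$, then $\mathcal B=\Gamma\cup\operatorname{supp}\mathrm{Ric}_{\bar g}$, where $\bar g\in[g]$ is the scalar-flat metric, unique up to scale.*
3. *If $N=\emptyset$, $\lambda>0$ and $M$ is not conformally equivalent to $S^n$, then $\Gamma\subset\mathcal B$. If $M$ is also locally conformally flat, then $\mathcal B=M$.*
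4. *If $N=\emptyset$ and $M$ is conformally equivalent to $S^n$, then $\Gamma\setminus\mathcal B$ is empty or is a single isolated point of $\Gamma$.*

### Previous work

Han, Shen and Wang [HSW, Theorems 1.2 and 1.3] proved this for $E=\Gamma_1\cup\Gamma_2$. There $\Gamma_1$ is compact of Hausdorff dimension less than $k$, and $\Gamma_2$ is a closed subset of a countable union of closed $k$-dimensional $C^1$ submanifolds. Such sets are small, so the theorem above contains both of their main theorems. Their work builds on Han and Shen [HS]. I know of no other proof.

For $\lambda>0$, their proof treats accumulation points of $\Gamma$, isolated points on the sphere, and isolated points on other manifolds separately. It uses the positive mass theorem and also:

- high-order boundary expansions, to compare solutions on auxiliary domains;
- the curvature computation of [HS], which expands the Green function in cases depending on the dimension and on the vanishing order of the Weyl tensor;
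- the Schoen–Yau theorem on injectivity of the developing map, in the locally conformally flat case.

### What is new

The proof below needs neither the case distinction nor these three ingredients. Lemmas 1 and 4 give parts 3 and 4 together. Beyond textbook material, we quote only the existence and leading boundary behaviour of $g_i$, and the positive mass theorem. Both are also inputs to [HSW]. No result of [HSW] or [HS] is used, and we prove the nonlinear removability theorem that we need.

There are two by-products. The critical-dimensional part of $E$ need not lie in submanifolds. The conclusion $\mathcal B=M$ in part 3 also holds for every real-analytic $g$.

Several ideas are retained from [HS, HSW]: restricting the curvature formula to short geodesics, passing to a normalized limit, and splitting off the Green function. The proof of part 2 is a shortened form of theirs. Other sources are credited where they are used.

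## 2. Preliminaries

Put $q=\frac{n+2}{n-2}=1+\frac2k$ and $c=k(k+1)$. Let $L=-\Delta+s$ be the conformal Laplacian, where $s=\frac{n-2}{4(n-1)}\mathrm{Scal}_g$. After a conformal change by the first eigenfunction of $L$, we may assume that $s$ has the sign of $\lambda$ everywhere.

Write $g_i=u_i^{2/k}g=v_i^{-2}g$. By [LN, AM] (see also [Ma]), $u_i$ is a positive solution of
$$\Delta u=su+cu^q, \tag{1}$$
and
$$u_i\,\operatorname{dist}(\cdot,\partial\Omega_i)^k\to1\quad\text{at }\partial\Omega_i. \tag{2}$$
By (2) and rescaled interior estimates, each individual $g_i$ has bounded Ricci curvature.

**Curvature.** Let $A$ be the Schouten tensor of $g$, so that $\mathrm{Ric}=(n-2)A+(\operatorname{tr}A)g$. The Schouten tensor of $v^{-2}g$ is $v^{-2}P[v]$, where
$$P[v]=v^2A+v\nabla^2v-\tfrac12|dv|^2g .$$
Thus $x\notin\mathcal B$ if and only if there are a neighbourhood $W$ of $x$ and a constant $K$ with $|P[v_i]|_g\le K$ on $W\cap\Omega_i$ for all large $i$. Note that $P[av]=a^2P[v]$ for constant $a$.

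**Comparison.** The ratio $\underline u/\overline u$ of a subsolution of (1) to a positive supersolution has no interior maximum $\theta>1$. At such a point we would have
$$0\ge\Delta(\underline u-\theta\overline u)\ge c(\theta^q-\theta)\overline u^{\,q}>0 .$$
With (2), this gives $u_{i+1}\le u_i$ on $\Omega_i$. So $u_i$ converges in $C^2_{\rm loc}(M\setminus\Gamma)$ to a solution $u_\infty\ge0$ of (1).

**Small sets.** A small set $E$ has $\mathcal H^{n-2}(E)=0$. We use two classical consequences.

**(R)** In a coordinate ball, almost every ray from a given point misses $E$, except possibly at that point. Indeed, radial projection is locally Lipschitz and $\mathcal H^{n-1}(E)=0$. In particular, $E$ disconnects no connected open set.

**(P)** $E$ is polar. Thus if $W$ is open, $f$ and $F$ are bounded and continuous on $W\setminus E$, and $\Delta f\ge F$ weakly there, then $\Delta f\ge F$ weakly on $W$. In particular, bounded solutions of (1), or of $Lf=0$, extend across $E$.

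**Mass.** For large $y\in\mathbb R^n$, write $O_m$ for any function, or matrix of functions, of the form $|y|^{-m}F(1/|y|,y/|y|)$ with $F$ smooth on $[0,\varepsilon)\times S^{n-1}$. Its first derivatives are $O_{m+1}$. It is the sum of a term homogeneous of degree $-m$ and an $O_{m+1}$ term. Let $e$ be the Euclidean metric. We use the following special case of [SY, Theorem 1.1]; see also [BW].

**Positive mass theorem.** *Suppose a complete connected scalar-flat manifold is, outside a compact set, the exterior of a ball in $\mathbb R^n$ with metric $(1+\mu|y|^{2-n})e+O_{n-1}$. Then $\mu\ge0$. If $\mu=0$, the manifold is isometric to $\mathbb R^n$.*

## 3. Four lemmas

### Bounded curvature forces a singular limit

**Lemma 1.** *Suppose $0<m_i\le1$ and, along a subsequence, $u_i/m_i$ converges pointwise on $M\setminus\Gamma$ to a positive function $w$. Then $w$ is unbounded near every $p\in E\setminus\mathcal B$.*

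*Proof.* Choose a small $r>0$ and a constant $K$ such that $4r^2\max|A|\le\frac14$ and $|P[v_i]|\le K$ on $B_{2r}(p)\cap\Omega_i$. By (R), there is a unit-speed geodesic $\gamma$ from $p$ with $\gamma((0,r])\cap\Gamma=\emptyset$. Extend $v_i$ by zero outside $\Omega_i$. Then $f=v_i\circ\gamma$ is continuous and $f(0)=0$.

For $0<\varepsilon<r$, let $\theta$ be the maximum of $f(t)/(t+\varepsilon)$ on $[0,r]$. If $\theta>f(r)/r$, it is attained at an interior point where $f>0$. There $f\le2r\theta$, $f'=\theta$ and $f''\le0$, so
$$-K\le P[v_i](\dot\gamma,\dot\gamma)=f^2A(\dot\gamma,\dot\gamma)+ff''-\tfrac12|dv_i|^2\le\tfrac14\theta^2-\tfrac12\theta^2 .$$
Hence $\theta\le2\sqrt K$ in this case. Letting $\varepsilon\to0$ gives
$$v_i(\gamma(t))\le t\,\max\{2\sqrt K,\ v_i(\gamma(r))/r\}.$$
Multiply by $m_i^{1/k}\le1$ and let $i\to\infty$. We obtain $w(\gamma(t))^{-1/k}\le Ct$ for $0<t\le r$. ∎

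### Small sets are removable

Results of this kind are due to Aviles [Av] and Baras–Pierre [BP]. We use the test-function method of [BP], with a minimum of cutoffs in place of capacity theory.

**Lemma 2.** *Let $W$ be an open set containing a small set $E$. Every solution $u\ge0$ of (1) on $W\setminus E$ extends to a $C^2$ solution on $W$.*

*Proof.* Let $\Sigma\subset E$ be the compact set of points near which $u$ is unbounded. By (P), $u$ extends to $W\setminus\Sigma$. Suppose $\Sigma\neq\emptyset$. By Baire's theorem, there is a small ball $B=B_R(x_0)\Subset W$, with $x_0\in\Sigma$, such that $F=\Sigma\cap\overline B$ has finite $\mathcal H^k$ measure.

Take the Keller–Osserman barrier $U=a(R^2-\operatorname{dist}(\cdot,x_0)^2)^{-k}$. Since $kq=k+2$, for large $a$ it is a supersolution of (1) on $B$, and $\frac c2U^{q-1}\ge|s|$. Put $z=(u-U)_+$ in $B$ and $z=0$ outside $B$. This function vanishes near $\partial B\setminus F$ and is locally Lipschitz on $M\setminus F$. Where $z>0$,
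$$\Delta z\ge sz+c(u^q-U^q)\ge(s+cu^{q-1})z\ge\tfrac c2z^q .$$
By Kato's inequality, $\Delta z\ge\frac c2z^q$ weakly on $M\setminus F$.

Cover $F$ by finitely many balls $B_{r_j}(x_j)$ with $x_j\in F$, $r_j<\delta$ and $\sum r_j^k\le C$. All constants $C$ are independent of $\delta$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Set
$$\eta_j=\chi\big(\operatorname{dist}(\cdot,x_j)/r_j\big)^n,\qquad \eta=\min_j\eta_j,\qquad H=\max_j r_j^{-2}\mathbf 1_{B_{2r_j}(x_j)} .$$
Then $\Delta\eta_j\le CH\eta_j^{(n-2)/n}\le CH\eta_j^{1/q}$. Kato's inequality for a minimum gives $\Delta\eta\le CH\eta^{1/q}$ weakly. The conjugate exponent $q'=(n+2)/4$ satisfies $n-2q'=k$, so $\int H^{q'}\le C\sum r_j^k\le C$. Since $\eta$ vanishes near $F$, Hölder's inequality gives
$$\frac c2\int z^q\eta\le-\int\langle dz,d\eta\rangle\le C\int z\,\eta^{1/q}H\le C\Big(\int_{\{H>0\}}z^q\eta\Big)^{1/q}. \tag{3}$$
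Hence $\int z^q\eta\le C$, and letting $\delta\to0$ shows that $z\in L^q$. The volume of $\{H>0\}$ tends to zero, so the right side of (3) does too. Thus $z=0$, and $u\le U$ near $x_0$. This contradicts $x_0\in\Sigma$. ∎

### Ricci-flat ends have no mass

This is known in greater generality [Ba, BKN]. The case we need is a computation with homogeneous functions.

**Lemma 3.** *A Ricci-flat metric $e+O_2$ takes the form $e+O_{n-1}$ after a change of coordinates near infinity. The change preserves each class $O_j$ and the leading terms of its elements.*

*Proof.* Suppose the metric is $e+h+O_{m+1}$, where $h$ is homogeneous of degree $-m$ and $2\le m\le n-2$. By induction, it suffices to remove $h$. Summing over repeated indices, put
$$\varphi=\frac{h_{\alpha\beta}y^\alpha y^\beta}{2(m-1)},\qquad X_\alpha=\frac{h_{\alpha\beta}y^\beta+\partial_\alpha\varphi}{m}.$$
Then $X$ is homogeneous of degree $1-m$, and $X\cdot y=\varphi$. Pulling back by $y\mapsto y+X(y)$ preserves the classes $O_j$ and leading terms. It replaces $h_{\alpha\beta}$ by $h_{\alpha\beta}+\partial_\alpha X_\beta+\partial_\beta X_\alpha$, whose contraction with $y^\beta$ is $h_{\alpha\beta}y^\beta+\partial_\alpha\varphi-mX_\alpha=0$. So we may assume
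$$h_{\alpha\beta}y^\beta=0. \tag{4}$$

Put $\tau=h_{\alpha\alpha}$ and $\omega_\alpha=\partial_\beta h_{\alpha\beta}$. The Euclidean divergence and Laplacian of (4) give $\omega\cdot y=-\tau$ and $y^\beta\Delta_e h_{\alpha\beta}=-2\omega_\alpha$. The leading term of $\mathrm{Ric}=0$ is
$$\partial_\alpha\omega_\beta+\partial_\beta\omega_\alpha-\Delta_e h_{\alpha\beta}-\partial_\alpha\partial_\beta\tau=0 .$$
Contracting with $y^\beta$ gives
$$(-\partial_\alpha\tau-\omega_\alpha)-(m+1)\omega_\alpha+2\omega_\alpha+(m+1)\partial_\alpha\tau=0,$$
that is, $\omega=d\tau$. Contracting again gives $-\tau=-m\tau$. Hence $\tau=0$, $\omega=0$ and $\Delta_e h=0$.

On the unit sphere, each component therefore satisfies $\Delta_{S^{n-1}}h_{\alpha\beta}=m(n-2-m)h_{\alpha\beta}$. The coefficient is nonnegative, so $h_{\alpha\beta}$ is constant on the sphere. Now (4) forces $h=0$. ∎

### A Ricci-flat singularity forces the sphere

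For $s>0$, let $G_p>0$ be the Green function of $L$, normalized by $G_p\sim\operatorname{dist}(\cdot,p)^{2-n}$.

**Lemma 4.** *Let $s>0$, let $E$ be small, and let $w>0$ solve $Lw=0$ on $M\setminus E$. Suppose that $w$ is unbounded near $p\in E$, and that $\hat g=w^{2/k}g$ is Ricci-flat on $B\setminus E$ for a coordinate ball $B$ about $p$. Then $M$ is conformally equivalent to $S^n$, and $w$ is a constant multiple of $G_p$.*

*Proof.* **Step 1: $\sigma=w^{-1/k}$ extends smoothly to $B$.** Put $\xi=d\sigma$ and $\rho=|d\sigma|^2/(2\sigma)$. On $B\setminus E$,
$$d\sigma=\xi,\qquad \nabla\xi=\rho g-\sigma A,\qquad d\rho=-A(\xi^\sharp,\cdot). \tag{5}$$
The second equation is $P[\sigma]=0$, and the third follows by differentiating $2\sigma\rho=|\xi|^2$. (This is the parallel tractor equation of [BEG]. Gover [Go] used it to study the zeros of $\sigma$.)

Along any curve, (5) is a homogeneous linear ODE for $I=(\sigma,\xi,\rho)$, with coefficients that are smooth across $E$. Fix $o\in B\setminus E$, and solve this ODE along the straight segments from $o$ with initial value $I(o)$. The result is a smooth, nowhere vanishing triple on $B$. It agrees with $I$ on each segment that misses $E$. By (R) and continuity, it extends $I$ and satisfies (5) on $B$.

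Since $w$ is unbounded near $p$, we have $\sigma(p)=0$. Since $\sigma\ge0$, also $\xi(p)=0$ and $\rho(p)\ge0$. As $I(p)\neq0$, we may scale $w$ so that $\rho(p)=2$. Then (5) gives $\nabla^2\sigma=2g$ and $\nabla^3\sigma=0$ at $p$. In normal coordinates $x$ at $p$,
$$\sigma=|x|^2+O(|x|^4). \tag{6}$$

**Step 2: $b=w-G_p$ is nonnegative.** By (6), $b$ solves $Lb=0$ in a punctured neighbourhood of $p$, and $b=o(|x|^{2-n})$. So $b$ extends smoothly over $p$. Since $b>-G_p$, the function $b_-=\max(-b,0)$ is therefore bounded on $M\setminus E$. By Kato's inequality and (P), $\Delta b_-\ge sb_-$ weakly on $M$. Integration over $M$ gives $b_-=0$.

**Step 3: the mass.** Put $y=x/|x|^2$. Then $dx=|x|^2Q\,dy$, where $Q$ is an orthogonal matrix depending smoothly on $y/|y|$. Since $g=e+O(|x|^2)$ and $\sigma$ is smooth, (6) gives
$$\hat g=\sigma^{-2}g=e+O_2,\qquad b/w=b(p)|y|^{2-n}+O_{n-1}$$
in the coordinates $y$. After the coordinate change of Lemma 3,
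$$G_p^{2/k}g=(1-b/w)^{2/k}\hat g=\Big(1-\frac2k\,b(p)|y|^{2-n}\Big)e+O_{n-1}.$$
The metric $G_p^{2/k}g$ is complete and scalar-flat on $M\setminus\{p\}$, and $b(p)\ge0$. By the positive mass theorem, $b(p)=0$ and this manifold is isometric to $\mathbb R^n$.

The strong maximum principle now gives $b=0$ near $p$, and hence on the connected set $M\setminus E$. The Weyl and Cotton tensors of $g$ vanish off $p$, hence everywhere, so $g$ is conformally flat near $p$. By Liouville's classical theorem on conformal maps of Euclidean domains, the isometry extends to a conformal diffeomorphism $M\to S^n$. ∎

## 4. Proof of the theorem

### Part 1

We first show that $u_\infty>0$. If $\lambda<0$, a small positive constant is a subsolution of (1), and it lies below every $u_i$.

If $N\neq\emptyset$, let $d=\operatorname{dist}(\cdot,N)$. Near a component of dimension $\ell>k$ we have $\Delta d=(n-\ell-1)/d+O(1)$, and so
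$$\Delta d^{-k}=k\big(\ell-k+O(d)\big)d^{-k-2}.$$
Hence, for small $\delta$ and $\varepsilon$, the function $\varepsilon(d^{-k}-\delta^{-k})_+$ is a subsolution where it is positive. By (2) and comparison, it lies below every $u_i$. By (R), each component of $M\setminus\Gamma$ meets $\{d<\delta\}$. The strong maximum principle gives $u_\infty>0$.

In both cases $v_i$ converges in $C^2_{\rm loc}(M\setminus\Gamma)$, so $\mathcal B\subset\Gamma$. By Lemma 2, $u_\infty$ is bounded near $E$. Lemma 1 with $m_i=1$ then gives $E\subset\mathcal B$. ∎

In the remaining parts, $\Gamma=E$ and $s\ge0$. By Lemma 2, $u_\infty$ solves (1) on all of $M$, and integration gives $u_\infty=0$. Also, $M\setminus\Gamma$ is connected and $\Delta u_i=(s+cu_i^{q-1})u_i$. So the $u_i$ satisfy a uniform Harnack inequality on each compact subset of $M\setminus\Gamma$, for large $i$.

### Part 2

Here $s=0$, so we may take $\bar g=g$. Let $m_i=\min u_i\to0$ and $\varepsilon_i=m_i^{2/k}$, and write $u_i=m_i(1+\varepsilon_if_i)$. Then
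$$\min f_i=0,\qquad \Delta f_i=c(1+\varepsilon_if_i)^q .$$
Fix a closed ball $D\subset M\setminus\Gamma$. Solving a Poisson equation with mean-zero right side gives $\phi\in C^\infty(M)$ with $\Delta\phi=2c$ outside $D$.

Let $x_i\in\Omega_i$ minimize $f_i-\phi$. Then $f_i(x_i)\le\operatorname{osc}\phi$, so $\Delta\phi(x_i)\le\Delta f_i(x_i)<2c$ for large $i$. Thus $x_i\in D$.

By the Harnack inequality, $u_i/m_i$ is locally uniformly bounded on $M\setminus\Gamma$, and hence so is $\Delta f_i$. The inhomogeneous Harnack inequality for $f_i\ge0$ and interior estimates now bound $f_i$ in $C^2_{\rm loc}(M\setminus\Gamma)$. Therefore
$$P[v_i]=\varepsilon_i^{-1}P\big[(1+\varepsilon_if_i)^{-1/k}\big]=\varepsilon_i^{-1}A+O(1)$$
locally uniformly on $M\setminus\Gamma$. So, outside $\Gamma$, the set $\mathcal B$ coincides with $\operatorname{supp}A=\operatorname{supp}\mathrm{Ric}_g$. Finally, $u_i/m_i\to1$, so Lemma 1 gives $\Gamma\subset\mathcal B$. ∎

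### Parts 3 and 4

Here $s>0$. Fix $o\in\Omega_1$ and put $m_i=u_i(o)\to0$. By the Harnack inequality and interior estimates, a subsequence of $u_i/m_i$ converges in $C^2_{\rm loc}(M\setminus\Gamma)$ to a positive solution $w$ of $Lw=0$. Fix this $w$. Along the subsequence,
$$P[w^{-1/k}]=\lim m_i^{2/k}P[v_i],$$
so $\hat g=w^{2/k}g$ is Ricci-flat on $M\setminus(\Gamma\cup\mathcal B)$.

Suppose $p\in\Gamma\setminus\mathcal B$. By Lemma 1, $w$ is unbounded near $p$. By Lemma 4, $M$ is conformally equivalent to $S^n$ and $w$ is a multiple of $G_p$. This proves $\Gamma\subset\mathcal B$ in part 3. The fixed function $w$ is a multiple of $G_p$ for at most one $p$, and $\Gamma\setminus\mathcal B$ is open in $\Gamma$. This proves part 4.

Finally, suppose that $g$ is locally conformally flat, or real-analytic, and that $\mathcal B\ne M$. In suitable local coordinates, $\hat g=\psi^{2/k}g'$ with $g'$ analytic and $L_{g'}\psi=0$. So $\hat g$ is analytic in these coordinates. It is Ricci-flat on a nonempty open set, and hence on the whole connected set $M\setminus\Gamma$.

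If $w$ were bounded, (P) would give $\int_M sw=0$, which is impossible. So $w$ is unbounded near some $p\in\Gamma$, and Lemma 4 shows that $M$ is conformally equivalent to $S^n$. This completes part 3. ∎
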